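\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title[The helical maximal function]{An elementary proof of the sharp $L^p$ bounds for the helical maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Beltran--Guo--Hickman--Seeger and Ko--Lee--Oh that the helical maximal function is bounded on $L^p(\R^3)$ exactly when $p>3$. The argument also yields the sharp local smoothing estimate for $2\le p\le 4$. It rests on Plancherel's theorem and one-variable calculus, and uses no decoupling, multilinear restriction or Nikodym maximal estimates.
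\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $\gamma\colon I_0\to\R^3$ be a smooth curve, defined on a compact interval, which is \emph{non-degenerate}:
\begin{equation}\label{nondeg}
\det\big(\gamma'(s),\gamma''(s),\gamma'''(s)\big)\neq0\qquad\text{for all } s\in I_0 .
\end{equation}
The helix $(\cos s,\sin s,s)$ is the basic example. Fix a smooth function $\chi$ with support in the interior of $I_0$ and set
\[
A_tf(x):=\int f(x-t\gamma(s))\chi(s)\ud s,\qquad M_\gamma f(x):=\sup_{t>0}|A_tf(x)| .
\]
The following counterpart of Bourgain's circular maximal theorem \cite{Bourgain} was proved independently by Beltran, Guo, Hickman and Seeger \cite{BGHS} and by Ko, Lee and Oh \cite{KLO1}.

\begin{theorem}\label{max thm}
The operator $M_\gamma$ is bounded on $L^p(\R^3)$ for $3<p\le\infty$. If $\chi$ is non-negative and not identically zero, then $M_\gamma$ is unbounded on $L^p(\R^3)$ for $p\le3$.
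\end{theorem}

Our purpose is to give a short and self-contained proof. As in \cite{BGHS}, the maximal bound comes from a local smoothing estimate. For $\rho\in C_c^\infty(\R)$ supported in $[1,2]$, write $\mathfrak A_\gamma f(x,t):=\rho(t)A_tf(x)$.

\begin{theorem}\label{LS thm}
If $2\le p\le4$ and $\alpha<1/3$, then $\mathfrak A_\gamma$ is bounded from $L^p(\R^3)$ to the Sobolev space $L^p_\alpha(\R^4)$.
\end{theorem}

Taking the supremum in $t$ costs $1/p$ derivatives, and this is less than $1/3$ precisely when $p>3$.

\subsection{Comparison with earlier proofs}
Neither statement is new. Theorem~\ref{LS thm} was obtained in \cite[Theorem 1.2]{BGHS} in the smaller range $3\le p\le 4$, $\alpha<\frac15(1+\frac2p)$. The exponent $1/3$, which cannot be increased, is due to Gan, Maldague and Oh \cite{GMO}.

The first bounds for $M_\gamma$ were derived by Pramanik and Seeger \cite{PS} from Wolff's decoupling inequality \cite{Wolff}. With the Bourgain--Demeter theorem \cite{BD}, their argument covers $p>4$. Both original proofs of Theorem~\ref{max thm} build on \cite{PS}. The proof in \cite{BGHS} adds three estimates: a reverse square function estimate, deduced from the multilinear restriction theorem of \cite{BBFL} by a broad/narrow analysis, a weighted forward square function estimate, and a Nikodym maximal estimate. The proof in \cite{KLO1} combines a version of the Bennett--Carbery--Tao theorem \cite{BCT} with an induction over a class of curves and weights. Multilinear restriction is also the basis of the $L^p\to L^q$ bounds in \cite{BDH}.

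Two later proofs belong to higher dimensional theories. The paper \cite{GMO} obtains sharp local smoothing in every dimension from wave envelope estimates, starting from the work of Guth, Wang and Zhang \cite{GWZ} on the light cone. Gan, Oh and Shin \cite{GOS} combine this with refined decoupling to reach the range $p>n$ in $\R^n$. We also mention that Cushman, Demeter and Wu \cite{CDW} have found a short proof, by superorthogonality, of the sharp square function estimate of \cite{GWZ}.

None of these results is used here. In particular, we need no sharp inequality for the light cone, and we work with a fixed curve rather than a class of rescaled curves. The outside tools are Plancherel's theorem, interpolation, Bernstein's inequality and the Hardy--Littlewood maximal theorem. We do not address higher dimensions, or sharp local smoothing for $p>4$.

\subsection{Overview of the argument}
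We follow the $L^4$ scheme of Mockenhaupt, Seeger and Sogge \cite{MSS}, also used in \cite{BGHS}, in which a reverse square function estimate is paired with a forward one. To a space-time frequency $\zeta=(\xi,\tau)\in\R^3\times\R$ we attach the function
\begin{equation}\label{P def}
P_\zeta(s):=\gamma(s)\cdot\xi+\tau .
\end{equation}
For the curve $(s,s^2,s^3)$ this is a general cubic polynomial. The space-time Fourier transform of $A_tf$ is concentrated where $P_\zeta$ nearly has a double root $s$. Suppose that $|\xi|\sim\lambda$ and $|P_\zeta''(s)|\sim\lambda\sigma$, where $\lambda^{-1/3}\le\sigma\le1$. The natural scale along the curve is then $r=(\lambda\sigma)^{-1/2}\le\lambda^{-1/3}$. Let $S(h)$ be the fourth power of the $L^4$ norm of the square function formed with arcs of length $h$. Up to factors $\lambda^{\varepsilon}$, we prove three inequalities.
\begin{enumerate}[i)]
\item $S(1)\lesssim S(\sigma)$. At scales above $\sigma$, the function $P_\zeta$ resembles a cube $c(\,\cdot-s)^3$. A sum of two such cubes determines both roots, so the biorthogonality argument of Fefferman \cite{Fefferman} and C\'ordoba \cite{Cordoba} applies.
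\item $S(\sigma)\lesssim(\sigma/r)S(r)$. At scales below $\sigma$, it resembles a square $c(\,\cdot-s)^2$. A sum of two such squares determines either root from the other. This gives the analogue of Mockenhaupt's non-sharp estimate for the light cone \cite{Mockenhaupt}. Cubic errors are absorbed by passing through intermediate scales, in the spirit of \cite[\S2]{PS}.
\item $S(r)\lesssim r^4\|f\|_4^4$. This follows from a version of the high/low argument of \cite{GWZ} and a fixed-time $L^2$ bound.
\end{enumerate}
The loss in ii) does no harm, because $(\sigma/r)\,r^4=r/\lambda\le\lambda^{-4/3}$.

The closest earlier work is \cite{GMO}, which uses essentially the same frequency plates, proves an estimate of type iii), and points out that wave envelope arguments make Nikodym bounds unnecessary. The decomposition in $\sigma$ originates in \cite{PS}, and cutoffs defined directly through derivatives of the phase are used in \cite{KLO2}. The present simplification comes from noticing that the crude bound ii) suffices, from the direct counting proofs of i) and ii), and from phrasing iii) in terms of sublevel sets of $P_\zeta$.

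\subsection*{Outline of the paper}
\begin{itemize}
\item In \S\ref{reduction sec} the positive results are reduced to a band-limited estimate, Theorem~\ref{band thm}.
\item In \S\ref{calculus sec} we record some calculus facts about $P_\zeta$.
\item In \S\ref{main sec} we derive Theorem~\ref{band thm} from two square function estimates, which are proved in \S\ref{reverse sec} and \S\ref{forward sec}.
\item In \S\ref{nec sec} we treat $p\le3$.
\end{itemize}

\subsection*{Notational conventions}
Constants implicit in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $\gamma$, the fixed cutoff functions and the exponents $p,\alpha,\varepsilon,N$, but not on any scale. Boundedness of $M_\gamma$ means the a priori inequality for Schwartz functions. We write $m(D)$ for the Fourier multiplier operator with symbol $m$, and $\cD(h)$ for the set of closed dyadic subintervals of $[0,1]$ of length $h$. Throughout, $\eta\in C_c^\infty(\R)$ is even, equals $1$ on $[-1,1]$ and is supported in $[-2,2]$.

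\section{From band-limited estimates to maximal bounds}\label{reduction sec}

The main estimate is the following.

\begin{theorem}\label{band thm}
Let $2\le p\le4$, $\alpha<1/3$ and $\lambda\ge1$. If $f$ is a Schwartz function and $\widehat f$ is supported in $\{\lambda/2\le|\xi|\le2\lambda\}$, then
\[
\|A_tf\|_{L^p(\R^3\times[1,2])}\lesssim\lambda^{-\alpha}\|f\|_p .
\]
\end{theorem}

The passage to the results of the introduction is standard; compare \cite[\S2]{BGHS}.

\begin{proof}[Proof of Theorem~\ref{LS thm} and of the bounds in Theorem~\ref{max thm}, assuming Theorem~\ref{band thm}]
We have $\partial_{x_i}A_tf=A_t\partial_if$, while $-\partial_tA_tf$ is the sum over $i$ of the averages of $\partial_if$ formed with the cutoffs $\chi\gamma_i$. For $f$ as in Theorem~\ref{band thm}, Bernstein's inequality therefore gives
\begin{equation}\label{gradient}
\|\nabla_{x,t}A_tf\|_{L^p(\R^3\times[1,2])}\lesssim\lambda^{1-\alpha}\|f\|_p .
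\end{equation}
Since $\sup_{[1,2]}|u|^p\le\int_1^2|u|^p+p\int_1^2|u|^{p-1}|u'|$, H\"older's inequality yields, for the same $f$,
\begin{equation}\label{local max}
\Big\|\sup_{1\le t\le2}|A_tf|\Big\|_p\lesssim\lambda^{1/p-\alpha}\|f\|_p .
\end{equation}

Now let $f$ be any Schwartz function, and put $\Delta_{\le k}:=\eta(2^{-k}|D|)$ and $\Delta_k:=\Delta_{\le k}-\Delta_{\le k-1}$. For $0\le\alpha'<\alpha$ and $k\ge1$, Theorem~\ref{band thm}, \eqref{gradient} and the inequality $\|F\|_{L^p_{\alpha'}}\lesssim\|F\|_p^{1-\alpha'}\|F\|_{L^p_1}^{\alpha'}$ give $\|\mathfrak A_\gamma\Delta_kf\|_{L^p_{\alpha'}}\lesssim2^{k(\alpha'-\alpha)}\|f\|_p$. Also $\mathfrak A_\gamma\Delta_{\le0}$ maps $L^p$ to $L^p_1$, by Minkowski's inequality. Summing in $k$ proves Theorem~\ref{LS thm}.

If $2^{-j}\le t\le2^{1-j}$, then the kernel of $A_t\Delta_{\le j}$ is $O(2^{3j}(1+2^j|x|)^{-4})$. Hence, with $M_{\mathrm{HL}}$ the Hardy--Littlewood maximal operator,
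\[
M_\gamma f\lesssim M_{\mathrm{HL}}f+\sum_{k\ge1}\Big(\sum_{j\in\Z}\sup_{1\le t\le2}|A_{2^{-j}t}\Delta_{j+k}f|^p\Big)^{1/p}.
\]
By \eqref{local max} and dilation, the $L^p$ norm of the $k$th term is at most a constant times
\[
2^{k(1/p-\alpha)}\Big(\sum_{j\in\Z}\|\Delta_jf\|_p^p\Big)^{1/p}\lesssim2^{k(1/p-\alpha)}\|f\|_p ;
\]
the last inequality follows by interpolation between $p=2$ and $p=\infty$. For $3<p\le4$ we choose $1/p<\alpha<1/3$ and sum in $k$. Interpolation with the trivial $L^\infty$ bound covers $p>4$.
\end{proof}

\section{Calculus for the phase function}\label{calculus sec}

In proving Theorem~\ref{band thm} we may split the curve into finitely many short arcs by a partition of unity, and reparametrise each arc affinely. Thus we assume that $I_0=[0,1]$, that $|\gamma''|\le1/2$ and, by \eqref{nondeg} and uniform continuity, that
\[
|\det(\gamma'(s_1),\gamma''(s_2),\gamma'''(s_3))|\gtrsim1\qquad\text{for all } s_1,s_2,s_3\in[0,1].
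\]
Consequently the functions \eqref{P def} satisfy
\begin{equation}\label{key}
|\xi|\lesssim\max_{1\le j\le3}\ \min_{s\in[0,1]}|P_\zeta^{(j)}(s)|\qquad\text{for all }\zeta=(\xi,\tau).
\end{equation}
In the other direction, $|P_\zeta^{(j)}|\lesssim_j|\xi|$ for all $j\ge1$. We shall also use the trapezoidal rule: if $P$ is smooth and real-valued, then
\begin{equation}\label{trapezoid}
P(u)-P(v)=\frac{u-v}{2}\big(P'(u)+P'(v)\big)-\frac{(u-v)^3}{12}P'''(w)
\end{equation}
for some $w$ between $u$ and $v$.

\begin{lemma}\label{calculus lem}
Let $P=P_\zeta$ and $B>0$.
\begin{enumerate}[a)]
\item The set $\{s\in[0,1]:|P(s)|\le B\}$ is a union of at most three intervals. If $P$ is not constant, then $PP'$ has at most five zeros in $[0,1]$.
\item Let $J\subseteq[0,1]$ be a closed interval of length $h>0$. Suppose either that $|P|\le B$ on $J$, or that $|P|+h|P'|\le B$ at both endpoints of $J$. Then $|P^{(j)}|\lesssim Bh^{-j}$ on $J$ for $j=1,2,3$.
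\end{enumerate}
\end{lemma}

\begin{proof}
a) We may assume $\xi\ne0$. By \eqref{key}, one of $P',P'',P'''$ has no zero. By Rolle's theorem $P'$ has at most two zeros, and both assertions follow.

b) In either case $\min_J|P^{(j)}|\lesssim Bh^{-j}$ for $j=1,2,3$. In the first case, apply the mean value theorem to a $j$th order difference of $P$ with step $h/3$. In the second, use the hypothesis for $j=1$, the mean value theorem for $j=2$ and \eqref{trapezoid} for $j=3$. Now \eqref{key} gives $|P'''|\lesssim|\xi|\lesssim Bh^{-3}$ on $J$. Integrating from the points where the minima are attained, we obtain the bounds for $P''$ and then for $P'$.
\end{proof}

\section{Proof of Theorem~\ref{band thm}: decomposition and key estimates}\label{main sec}

\subsection{Localisation of the symbol}
Fix $0<\varepsilon<1/10$. We may assume that $\lambda$ is large. Let $\delta$ be the integer power of $4$ for which
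\[
R:=\lambda\delta^3\in[\lambda^\varepsilon,64\lambda^\varepsilon).
\]
The parameter $\sigma$ runs over the $O(\log\lambda)$ values $\delta,4\delta,16\delta,\dots,1$. For each of them put $r:=(\delta^3/\sigma)^{1/2}$. Then $r$ is a power of $2$, and
\begin{equation}\label{scales}
\lambda^{-1/2}\le r\le\delta\le\sigma,\qquad \lambda\sigma r^2=R .
\end{equation}

Let $\beta_\delta:=\eta$, and $\beta_\sigma:=\eta-\eta(4\,\cdot\,)$ for $\sigma>\delta$. Then $\sum_\sigma\beta_\sigma(v/\sigma)=1$ for $|v|\le1$, and $\beta_\sigma$ is supported in $\{1/4\le|v|\le2\}$ if $\sigma>\delta$. Let $\psi\in C_c^\infty(\R^3)$ equal $1$ on $\{1/2\le|\xi|\le2\}$ and be supported in $\{1/4\le|\xi|\le4\}$. Define
\[
b_\sigma(s,\xi):=\chi(s)\psi(\xi)\beta_\sigma\Big(\frac{\gamma''(s)\cdot\xi}{\sigma}\Big),\qquad
a_\sigma(s,\xi):=b_\sigma(s,\xi)\,\eta\Big(\frac{\gamma'(s)\cdot\xi}{\sigma r}\Big).
\]
For an interval $J\subseteq[0,1]$ and $(x,t)\in\R^3\times\R$ set
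\[
T^\sigma_Jf(x,t):=\int_J\big[a_\sigma(s,D/\lambda)f\big](x-t\gamma(s))\ud s,\qquad T^\sigma:=T^\sigma_{[0,1]} .
\]
Applying Fourier inversion to each of the three cutoffs in $\xi$, and using \eqref{scales}, we find
\begin{equation}\label{kernel}
a_\sigma(s,D/\lambda)f(x)=\chi(s)\int_{\R^2\times\R^3}f\Big(x-\frac{v_1r\gamma'(s)+v_2r^2\gamma''(s)}{R}-\frac z\lambda\Big)\check\eta(v_1)\check\beta_\sigma(v_2)\check\psi(z)\ud v\ud z .
\end{equation}
In particular, $a_\sigma(s,D/\lambda)$ has norm $O(1)$ on $L^\infty$. The same reasoning applies to $b_\sigma(s,D/\lambda)$.

\begin{lemma}\label{error lem}
If $f$ and $p$ are as in Theorem~\ref{band thm} and $1\le t\le2$, then
\[
\Big\|A_tf-\sum_\sigma T^\sigma f(\,\cdot\,,t)\Big\|_p\lesssim\lambda^{-1}\|f\|_p .
\]
\end{lemma}

\begin{proof}
Since $\sum_\sigma b_\sigma(s,\xi)=\chi(s)$ for $1/2\le|\xi|\le2$, the difference equals $\sum_\sigma e_\sigma(D/\lambda)f$, where
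\[
e_\sigma(\xi):=\int e^{-it\lambda\gamma(s)\cdot\xi}(b_\sigma-a_\sigma)(s,\xi)\ud s .
\]
Substituting $s=ru$ and writing $\Phi(u):=\gamma(ru)\cdot\xi/(\sigma r^2)$, we get
\[
e_\sigma(\xi)=r\psi(\xi)\int_0^{1/r}e^{-itR\Phi(u)}\chi(ru)\beta_\sigma(\Phi''(u))\big(1-\eta(\Phi'(u))\big)\ud u .
\]
On the support of the integrand $|\Phi'|\ge1$ and $|\Phi''|\le2$. For $j\ge3$ and $|\xi|\le4$ we have $|\Phi^{(j)}|\lesssim_jr^{j-2}/\sigma\le1$. So the amplitude and $1/\Phi'$ have bounded derivatives of every order there, and integration by parts gives $|e_\sigma|\lesssim R^{-N}$ for every $N$. Thus $e_\sigma(D/\lambda)$ has norm $O(\lambda^{-\varepsilon N})$ on $L^2$ and $O(1)$ on $L^\infty$. Interpolate, take $N$ large and sum in $\sigma$.
\end{proof}

From here on $\sigma$ is fixed and is usually dropped from the notation. The estimates for $T_J$ require no assumption on the support of $\widehat f$.

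\begin{lemma}\label{L2 lem}
For all $t\in\R$ and $f\in L^2(\R^3)$,
\[
\|Tf(\,\cdot\,,t)\|_2^2+\sum_{I\in\cD(r)}\|T_If(\,\cdot\,,t)\|_2^2\lesssim r^2\|f\|_2^2 .
\]
\end{lemma}

\begin{proof}
By Plancherel's theorem it suffices to show that $E:=\{s:a_\sigma(s,\xi)\ne0\}$ has measure $O(r)$ for each $\xi$. Suppose that $E$ is non-empty, so that $|\xi|\sim1$, and let $P:=\gamma\cdot\xi$. On $E$ we have $|P'|\le2\sigma r\le2\delta$, which is small. By \eqref{key}, either $P''$ or $P'''$ has no zero, so $P'$ takes each value at most twice. If $\sigma>\delta$, it follows that
\[
\tfrac14\sigma|E|\le\int_E|P''|\le8\sigma r .
\]
If $\sigma=\delta$, then also $|P''|\le2\delta$ on $E$. In this case \eqref{key} gives $|P'''|\gtrsim1$ on $[0,1]$, whence $|E|\lesssim\delta=r$.
\end{proof}

\subsection{The two square function estimates}
Choose a Schwartz function $\varphi$ on $\R$ with $|\varphi|\ge1$ on $[1,2]$ and $\supp\widehat\varphi\subseteq[-1,1]$. For a Schwartz function $f$ and dyadic $r\le h\le1$, set
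\[
F_J(x,t):=\varphi(t)T_Jf(x,t),\qquad S(h):=\int_{\R^4}\Big(\sum_{J\in\cD(h)}|F_J|^2\Big)^2 .
\]
Define the \emph{plate} $\theta(s)$ to be the set of $\zeta=(\xi,\tau)$ such that
\begin{equation}\label{plate}
\tfrac14\le|\xi|\le4,\qquad|P_\zeta(s)|\le\sigma r^2,\qquad|P_\zeta'(s)|\le2\sigma r,\qquad P_\zeta''(s)/\sigma\in\supp\beta_\sigma ,
\end{equation}
and let $\theta_J:=\bigcup_{s\in J}\theta(s)$. Note that $\theta(s)=-\theta(s)$. Since
\[
\widehat{F_J}(\zeta)=\widehat f(\xi)\int_J\widehat\varphi(P_\zeta(s))\,a_\sigma(s,\xi/\lambda)\ud s
\]
and $1\le\lambda\sigma r^2$, the function $\widehat{F_J}$ is supported in $\lambda\theta_J$ for closed $J$. Therefore, for dyadic intervals $I$ and $I'$,
\begin{equation}\label{support}
\supp\widehat{F_I\overline{F_{I'}}}\subseteq\lambda(\theta_I+\theta_{I'}).
\end{equation}

\begin{proposition}[Reverse estimate]\label{reverse prop}
$S(1)\lesssim(\log\lambda)^{O(1)}(\sigma/r)\,S(r)$.
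\end{proposition}

\begin{proposition}[Forward estimate]\label{forward prop}
$S(r)\lesssim(\log\lambda)^2R^3r^4\|f\|_4^4$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{band thm}, assuming Propositions~\ref{reverse prop} and \ref{forward prop}]
Since $\sigma r^3=\delta^3r\le\delta^4$,
\[
\|T^\sigma f\|_{L^4(\R^3\times[1,2])}^4\le S(1)\lesssim(\log\lambda)^{O(1)}R^3\delta^4\|f\|_4^4 .
\]
Interpolate with Lemma~\ref{L2 lem} and sum in $\sigma$, absorbing the logarithms into $R^{1/4}$. For $2\le p\le4$ this gives
\[
\sum_\sigma\|T^\sigma f\|_{L^p(\R^3\times[1,2])}\lesssim R\delta\|f\|_p\lesssim\lambda^{-1/3+4\varepsilon/3}\|f\|_p .
\]
As $\varepsilon$ is arbitrarily small, Lemma~\ref{error lem} finishes the proof.
\end{proof}

\section{Proof of the reverse square function estimate}\label{reverse sec}

\subsection{Reduction to counting}
Let $K$ be a sufficiently large constant, depending only on $\gamma$. Given dyadic $r\le\ell\le h\le1$, call $(I,I')\in\cD(\ell)^2$ an \emph{$(h,\ell)$-pair} if $I$ and $I'$ lie in the same interval of $\cD(h)$ and $\dist(I,I')\ge K\ell$.

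\begin{lemma}\label{count lem}
Let $m\ge1$. If each $\zeta\in\R^4$ belongs to $\theta_I+\theta_{I'}$ for at most $m$ of the $(h,\ell)$-pairs, then $S(h)\lesssim mS(\ell)$.
\end{lemma}

\begin{proof}
Expand $\sum_{J\in\cD(h)}|F_J|^2$ into terms $F_I\overline{F_{I'}}$ with $I,I'\in\cD(\ell)$. The terms with $\dist(I,I')<K\ell$ contribute $O(K\sum_I|F_I|^2)$ pointwise. By \eqref{support}, Plancherel's theorem and the Cauchy--Schwarz inequality, the sum of the other terms has squared $L^2$ norm at most $m\sum_{I,I'}\|F_I\overline{F_{I'}}\|_2^2=mS(\ell)$.
\end{proof}

In the next two proofs we write $P_i$ for $P_{\zeta_i}$.

\subsection{Scales above \texorpdfstring{$\sigma$}{sigma}}

\begin{lemma}\label{coarse lem}
$S(1)\lesssim(\log\lambda)\,S(\sigma)$.
\end{lemma}

\begin{proof}
The count rests on the following fact.

\begin{claim}
Suppose that $\zeta_i\in\theta(s_i)$ for $1\le i\le4$ and that $\zeta_1+\zeta_2+\zeta_3+\zeta_4=0$. If $d:=\max\{|s_1-s_2|,|s_3-s_4|\}$ is at least $K\sigma$, then $|s_1-s_3|\le Kd$.
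\end{claim}

In the proof of the claim, implicit constants are independent of $K$. By symmetry we may assume that $d=|s_1-s_2|$, and we may also assume that $L:=|s_1-s_3|\ge d$. Put
\[
P:=P_1+P_2=-P_3-P_4 .
\]
By \eqref{plate} we have $|P_i^{(j)}(s_i)|\le2\sigma^{3-j}$ for $j=0,1,2$, and $|P_i'''|\lesssim1$. Taylor's theorem shows that $|P|\lesssim d^3$ and $|P'|\lesssim d^2$ at both $s_1$ and $s_3$. Lemma~\ref{calculus lem}~b), applied between these points with $B\sim d^2L$, gives
\[
|P''(s_1)|\lesssim d^2/L .
\]
On the other hand $\sigma\le1/K$ is small, so \eqref{key} forces $|P_2'''|\gtrsim1$ on $[0,1]$. Hence
\[
|P''(s_1)|\ge|P_2''(s_1)-P_2''(s_2)|-4\sigma\gtrsim d .
\]
Thus $L\lesssim d$, which proves the claim for large $K$.

Now fix $\zeta\in\R^4$ and $L\ge K\sigma$, and consider
\[
Z:=\{(s,s')\in[0,1]^2:\ L\le|s-s'|\le2L,\ \zeta\in\theta(s)+\theta(s')\}.
\]
Let $(s,s')$ and $(u,u')$ lie in $Z$. As the plates are symmetric, the claim applies to these four numbers in any order. The order $(s,s',u,u')$ gives $|s-u|\le2KL$, so $Z$ has diameter $O(L)$. The order $(s,u,s',u')$ shows that $\max\{|s-u|,|s'-u'|\}$ is either less than $K\sigma$ or at least $L/K$. So, in the $\ell^\infty$ metric, a maximal $K\sigma$-separated subset of $Z$ is $L/K$-separated and has $O(1)$ elements. It follows that $Z$ meets $O(1)$ of the squares $I\times I'$ with $I,I'\in\cD(\sigma)$. Summing over $O(\log\lambda)$ values of $L$, we may apply Lemma~\ref{count lem} with $(h,\ell)=(1,\sigma)$ and $m\sim\log\lambda$.
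\end{proof}

\subsection{Scales below \texorpdfstring{$\sigma$}{sigma}}

\begin{lemma}\label{fine lem}
Let $\sigma>\delta$. If $r\le\ell\le h\le\sigma$ are dyadic and $h^2\le\sigma\ell$, then $S(h)\lesssim(h/\ell)S(\ell)$.
\end{lemma}

\begin{proof}
Fix $\zeta$ and let $P:=P_\zeta$. Suppose that $\zeta=\zeta_1+\zeta_2$ with $\zeta_1\in\theta_I$ and $\zeta_2\in\theta_{I'}$, where $(I,I')$ is an $(h,\ell)$-pair inside $J\in\cD(h)$. Let $u$ and $v$ be the centres of $I$ and $I'$, and let $d:=|u-v|$. Then $K\ell\le d\le h$, and so $h\le\sigma\ell/h\le\sigma/K$. The implicit constants up to and including \eqref{newton} are independent of $K$.

Since $|P_i'''|\lesssim1$ and $K$ is large, \eqref{plate} implies that $|P_1''|\sim|P_2''|\sim\sigma$ throughout $J$. As $r\le\ell$, Taylor's theorem gives
\[
|P_1(u)|+|P_2(v)|\lesssim\sigma\ell^2,\qquad|P_1'(u)|+|P_2'(v)|\lesssim\sigma\ell .
\]
Hence $P'(u)=P_2'(u)-P_2'(v)+O(\sigma\ell)$, and so $|P'(u)|\sim\sigma d$. Applying \eqref{trapezoid} to $P_2$ and using $d^3\le\sigma\ell d$, we also obtain
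\[
2P(u)=(u-v)P'(u)+O(\sigma\ell d).
\]
Divide by $P'(u)$, and then repeat the argument with $I$ and $I'$ exchanged. The result is
\begin{equation}\label{newton}
u-v=\frac{2P(u)}{P'(u)}+O(\ell),\qquad v-u=\frac{2P(v)}{P'(v)}+O(\ell).
\end{equation}

Because $|u-v|\ge K\ell$, the function $PP'$ has opposite signs at $u$ and $v$, and so it vanishes in the interior of $J$. By Lemma~\ref{calculus lem}~a), for the given $\zeta$ there are at most five choices of $J$. Each allows $h/\ell$ choices of $I$, and then \eqref{newton} leaves $O(1)$ choices of $I'$. Now apply Lemma~\ref{count lem}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reverse prop}]
If $\sigma=\delta$, then $r=\sigma$ and Lemma~\ref{coarse lem} suffices. Otherwise put $h_j:=\max\{2^{-2^j}\sigma,r\}$ for $j\ge0$. Then $h_0=\sigma/2$, so $S(\sigma)\le4S(h_0)$ by the Cauchy--Schwarz inequality. Moreover $h_j^2\le\sigma h_{j+1}$, and $h_n=r$ for some $n\lesssim\log\log\lambda$. Applying Lemma~\ref{fine lem} $n$ times gives
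\[
S(\sigma)\lesssim C^n(\sigma/r)S(r),\qquad\text{where } C^n\le(\log\lambda)^{O(1)} .
\]
Combine this with Lemma~\ref{coarse lem}.
\end{proof}

\section{Proof of the forward square function estimate}\label{forward sec}

In this section $I$ always denotes an element of $\cD(r)$, and $J$ a dyadic subinterval of $[0,1]$ of length at least $r$. Put $g_J:=\sum_{I\subseteq J}|F_I|^2$, so that $S(r)=\|g_{[0,1]}\|_2^2$.

\subsection{Sublevel sets}
If $\zeta\in\theta_I$, then \eqref{plate} and Taylor's theorem give $|P_\zeta|\lesssim\sigma r^2=R/\lambda$ on $I$. By \eqref{support}, there is thus a constant $C_1$ such that $\supp\widehat{g_I}\subseteq\Omega_I$, where
\[
\Omega_J:=\{\zeta=(\xi,\tau):\ |\xi|\le8\lambda\ \text{ and }\ |P_\zeta|\le C_1R\text{ on }J\}.
\]
Fix $\zeta$ and consider the maximal intervals $J$ for which $\zeta\in\Omega_J$. Every $I$ with $\widehat{g_I}(\zeta)\ne0$ lies in exactly one of them, so $\widehat{g_{[0,1]}}(\zeta)$ is the sum of the corresponding numbers $\widehat{g_J}(\zeta)$. An interval has at most two maximal dyadic subintervals of each length, so by Lemma~\ref{calculus lem}~a) this sum has $O(\log\lambda)$ terms. Plancherel's theorem and the Cauchy--Schwarz inequality yield
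\begin{equation}\label{high low}
S(r)\lesssim\log\lambda\sum_J\int_{\Omega_J}|\widehat{g_J}|^2 .
\end{equation}

Each $\Omega_J$ is a bounded neighbourhood of the origin, so
\[
U_J:=\{y\in\R^3:\ |y\cdot\xi|\le1\text{ for all }(\xi,\tau)\in\Omega_J\}
\]
is a symmetric convex body. We will not need to know its shape or volume. If $(\xi,\tau)\in\Omega_J$, then the Fourier transform of $|U_J|^{-1}\mathbf 1_{U_J}$ at $\xi$ is the mean of $\cos(y\cdot\xi)$ over $U_J$, which is at least $\cos1$. Define
\[
G_{J,t}f(x):=\Big(\frac1{|U_J|}\int_{x+U_J}\sum_{I\subseteq J}|T_If(y,t)|^2\ud y\Big)^{1/2}.
\]
The convolution of $g_J(\,\cdot\,,t)$ with $|U_J|^{-1}\mathbf 1_{U_J}$ is $|\varphi(t)|^2(G_{J,t}f)^2$. Hence \eqref{high low} and Plancherel's theorem imply
\begin{equation}\label{envelope}
S(r)\lesssim\log\lambda\int_\R|\varphi(t)|^4\sum_J\|G_{J,t}f\|_4^4\ud t .
\end{equation}

\subsection{A local \texorpdfstring{$L^2$}{L2} bound}

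\begin{lemma}\label{local lem}
For all $J$, $t\in\R$ and $f\in L^\infty(\R^3)$, we have $\|G_{J,t}f\|_\infty^2\lesssim r^2R^3(1+|t|)^3\|f\|_\infty^2$.
\end{lemma}

\begin{proof}
Fix $x\in\R^3$ and $s_0\in J$. For $s\in J$ and $\zeta\in\Omega_J$, Lemma~\ref{calculus lem}~b) and $r\le|J|$ give
\[
|P_\zeta(s)-P_\zeta(s_0)|+r|P_\zeta'(s)|+r^2|P_\zeta''(s)|\lesssim R .
\]
In other words, the vectors $\gamma(s)-\gamma(s_0)$, $r\gamma'(s)$ and $r^2\gamma''(s)$ lie in $CR\,U_J$. Also $z/\lambda\in8R\,U_J$ whenever $|z|\le R$. So if $y\in x+U_J$, $s\in J$ and $|v|,|z|\le R$, then by convexity
\[
y-t\gamma(s)-\frac{v_1r\gamma'(s)+v_2r^2\gamma''(s)}{R}-\frac z\lambda\ \in\ W:=x-t\gamma(s_0)+C'R(1+|t|)\,U_J
\]
for a suitable constant $C'$. By \eqref{kernel} and the rapid decay of $\check\eta$, $\check\beta_\sigma$ and $\check\psi$, it follows that
\[
|T_I(f\mathbf 1_{\R^3\setminus W})(y,t)|\lesssim rR^{-N}\|f\|_\infty\qquad\text{for } y\in x+U_J,\ I\subseteq J .
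\]
There are at most $1/r\le\lambda$ such intervals $I$, and $R\ge\lambda^\varepsilon$. Taking $N\ge1/\varepsilon$, we conclude that $G_{J,t}(f\mathbf 1_{\R^3\setminus W})(x)\lesssim r\|f\|_\infty$. For the remaining part of $f$, Lemma~\ref{L2 lem} gives
\[
G_{J,t}(f\mathbf 1_W)(x)^2\lesssim r^2\frac{|W|}{|U_J|}\|f\|_\infty^2\lesssim r^2R^3(1+|t|)^3\|f\|_\infty^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{forward prop}]
Fix $t$ and a dyadic $r\le h\le1$. By Fubini's theorem and Lemma~\ref{L2 lem},
\[
\sum_{J\in\cD(h)}\|G_{J,t}f\|_2^2=\sum_I\|T_If(\,\cdot\,,t)\|_2^2\lesssim r^2\|f\|_2^2 .
\]
Regard $f\mapsto(G_{J,t}f)_{J\in\cD(h)}$ as a sublinear operator whose values are functions on $\cD(h)\times\R^3$. Marcinkiewicz interpolation between this bound and Lemma~\ref{local lem} gives
\[
\sum_{J\in\cD(h)}\|G_{J,t}f\|_4^4\lesssim r^4R^3(1+|t|)^3\|f\|_4^4 .
\]
Sum over the $O(\log\lambda)$ values of $h$ and insert the result in \eqref{envelope}.
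\end{proof}

\section{Necessity of the condition \texorpdfstring{$p>3$}{p>3}}\label{nec sec}

It remains to prove the second assertion of Theorem~\ref{max thm}. As in \cite{KLO1}, we adapt Stein's example \cite{Stein}. Let $\gamma$ be the original curve, let $\chi\ge0$, and let $I_1$ be an open interval on which $\chi>0$.

There is $s_0\in I_1$ at which $\gamma,\gamma',\gamma''$ are linearly independent. Otherwise $\gamma=a\gamma'+b\gamma''$ on $I_1$ for smooth functions $a$ and $b$, and differentiation gives
\[
\gamma'=a'\gamma'+(a+b')\gamma''+b\gamma''' .
\]
By \eqref{nondeg} we would have $b=0$, $a+b'=0$ and $a'=1$ on $I_1$, which is impossible. After a linear change of variables in $\R^3$, we may therefore assume that $\gamma'(s_0),\gamma''(s_0),\gamma(s_0)$ is the standard basis. Then $\gamma_3(s)=1+O(|s-s_0|^3)$.

Define
\[
f(y):=\frac{1}{|y_3|^{1/3}\log(1/|y_3|)}\quad\text{if }|y|<\tfrac1{100},\qquad f(y):=0\quad\text{otherwise},
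\]
where the first expression is read as $+\infty$ if $y_3=0$. Then $f\in L^p(\R^3)$ for all $p\le3$. Let $|x_1|,|x_2|\le\frac1{400}$ and $1\le x_3\le2$, and take $t:=x_3$. For $s$ near $s_0$, the point $y=x-t\gamma(s)$ satisfies $|y|<\frac1{100}$ and $|y_3|\lesssim|s-s_0|^3$. Hence, for some small $c>0$,
\[
A_tf(x)\gtrsim\int_0^c\frac{\mathrm{d}u}{u\log(1/u)}=\infty .
\]
Being non-negative and lower semicontinuous, $f$ is the increasing limit of non-negative functions $f_n\in C_c^\infty(\R^3)$. By monotone convergence $\|M_\gamma f_n\|_p\to\infty$, whereas $\|f_n\|_p\le\|f\|_p$. This completes the proof of Theorem~\ref{max thm}. \qed

\end{document}
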